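\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\sffamily An elementary proof of the convergence rate of cyclic projections onto basic semi-algebraic convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Borwein, Li and Yao gave an explicit convergence rate for cyclic projections onto subsets of $\RR^n$ defined by convex polynomial inequalities of degree at most $d$. Their proof rests on the effective {\L}ojasiewicz inequalities of Gwo\'zdziewicz and Koll\'ar. We give a short proof that uses only convexity and the equivalence of norms on polynomials of one variable. For $d>1$ it yields the rate $k^{-1/(2d^n-2)}$, which is always at least as fast as theirs. A small addition replaces $d^n$ by $d^{n-1}$ when $n\ge2$, and an example shows that the resulting rate is optimal for even $d$.
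\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:} Primary 41A25, 90C25; Secondary 90C31.

\noindent{\bfseries Keywords:} Alternating projections, convex polynomial, cyclic projections, error bound, Fej\'er monotone sequence, H\"olderian regularity.

\section{Introduction}

The convex feasibility problem asks for a common point of closed convex sets $C_1,\dots,C_m$ in $\RR^n$. A classical way to find one is to project onto the sets in turn. Writing $P_i$ for the projector onto $C_i$ and starting from $x_0\in\RR^n$, one forms the \emph{cyclic projections}
\begin{equation}\label{eq:cyc}
x_{km+i}:=P_i\,x_{km+i-1}\qquad(k\ge0,\ 1\le i\le m).
\end{equation}
If $C:=\bigcap_iC_i$ is nonempty, this sequence converges to a point $x_\infty\in C$ \cite{Bregman}. The convergence is linear when the sets meet regularly \cite{GPR}, but it is already sublinear for two tangent discs.

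Borwein, Li and Yao \cite{BLY} found a rate that needs no regularity. They assume that each $C_i$ is a \emph{basic semi-algebraic convex set}, that is, the solution set of finitely many inequalities $g(x)\le0$ with $g$ a convex polynomial. If all degrees are at most $d$, their main theorem \cite[Theorem~4.4]{BLY} gives linear convergence for $d=1$, and for $d>1$ it gives
\begin{equation}\label{eq:BLY}
\|x_k-x_\infty\|\le Mk^{-\rho},\qquad
\rho:=\frac1{\min\{(2d-1)^n-1,\ 2\beta d^n-2\}},\qquad
\beta:=\binom{n-1}{\lfloor (n-1)/2\rfloor}.
\end{equation}
The hard part is an error bound for systems of convex polynomials. In \cite{BLY} it is derived from the effective {\L}ojasiewicz inequalities of Gwo\'zdziewicz \cite{Gw} and Koll\'ar \cite{Kollar}, by an induction that also uses recession functions and several earlier error bounds. Those two inequalities hold for nonconvex polynomials as well, so it is natural to ask:
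\begin{quote}\emph{Does convexity make the real algebraic geometry unnecessary?}\end{quote}

We show that it does. Either a strictly feasible point gives a linear error bound, or some nonconstant constraint $g$ satisfies $|g|=O(\eps)$ at all points that are feasible up to $\eps$. In the second case, stretching such a point by the factors $\pm\eps^{-1/d}$ keeps $g$ bounded. A sublevel set of $g$ lies in a half-space, so the point is within $O(\eps^{1/d})$ of a fixed hyperplane. We project onto this hyperplane and repeat. After at most $n$ steps we have an error bound with exponent $d^{-n}$, and hence \eqref{eq:BLY} with $\rho$ replaced by $1/(2d^n-2)\ge\rho$.

Several ingredients come from earlier work. The route from an error bound to H\"olderian regularity and then to a recurrence is that of \cite{BLY}, as is the idea of restricting the system to a subspace. Moving towards a Slater point is Robinson's argument \cite{Robinson}. Lowering the dimension at the cost of one root per step is the pattern of facial reduction \cite{BW}. It appears in the error bounds of Wang and Pang \cite{WP} for convex quadratic systems, which are the closest precedent for ours, and in those of Sturm \cite{Sturm} for linear matrix inequalities; the latter were applied to alternating projections in \cite{DLW}. For a single convex polynomial, Yang \cite{Yang} obtained an exponent depending only on the degree; see also \cite{Li}. Convex polynomial systems are studied in \cite{Shironin,Ngai}, and general polynomial systems, by means of {\L}ojasiewicz gradient inequalities, in \cite{LMP,LMNP}. We have not seen the exponent $d^{-n}$ proved for general $d$. However, we have not compared it in detail with \cite{Shironin,Ngai}, and our claim concerns the proof rather than priority for that exponent. Exact rates for certain pairs formed by a semi-algebraic set and a subspace were found by Ochiai, Sekiguchi and Waki \cite{OSW}.

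Section~\ref{s:aux} fixes the notation. Section~\ref{s:holder} proves the error bound, and Section~\ref{s:main} deduces the main result, Theorem~\ref{t:main}. Nothing after that theorem is needed for its proof. The remaining pages treat two disjoint sets, improve $d^n$ to $d^{n-1}$, show in Section~\ref{s:ex} that no further improvement is possible for even $d$, and end with two questions.

\section{Preliminaries and auxiliary results}\label{s:aux}

We write $\dist(x,D)$ for the Euclidean distance from $x$ to a set $D$, and $P_D$ for the projector onto $D$ when $D$ is nonempty, closed and convex. The degree bound $d\ge1$ is a fixed integer.

\begin{fact}\label{f:norm}
There is $\kappa>0$, depending only on $d$, such that every real polynomial $q(t)=\sum_{j=0}^dq_jt^j$ satisfies $\sum_j|q_j|\le\kappa\max_{[0,1]}|q|$. Consequently,
\[
|q(t)|\le\kappa\,|t|^d\max_{[0,1]}|q|\qquad\text{whenever }|t|\ge1 .
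\]
\end{fact}

Indeed, $\sum_j|q_j|$ and $\max_{[0,1]}|q|$ are two norms on a finite-dimensional space.

\begin{fact}[{See \cite[Proposition 4.8]{BC}}]\label{f:proj}
The projector $P=P_D$ is firmly nonexpansive:
\[
\|Px-Py\|^2+\|(x-Px)-(y-Py)\|^2\le\|x-y\|^2\qquad(x,y\in\RR^n).
\]
In particular, $\|Px-p\|^2\le\|x-p\|^2-\|x-Px\|^2$ for every $p\in D$.
\end{fact}

Our standing assumptions are the following.
\[
\boxed{\begin{aligned}
&\cG_1,\dots,\cG_m\text{ are finite families of convex polynomials on }\RR^n\text{ of degree at most }d,\\
&C_i:=\{x\in\RR^n\mid g(x)\le0\text{ for all }g\in\cG_i\},\qquad C:=C_1\cap\dots\cap C_m\ne\varnothing .
\end{aligned}}
\]
We put $\cG:=\bigcup_i\cG_i$ and measure infeasibility in two ways:
\[
r(x):=\max\big(\{0\}\cup\{g(x)\mid g\in\cG\}\big),\qquad
\delta(x):=\max_{1\le i\le m}\dist(x,C_i).
\]

\section{H\"olderian regularity of convex polynomial systems}\label{s:holder}

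We shall bound $\dist(x,C)$ by a power of $r(x)$ on compact sets. A known example shows which power to aim for.

\begin{example}[{See \cite[Example 3.1]{BLY} and \cite{Kollar}}]\label{e:chain}
For even $d$, the origin is the only solution of the system $\xi_1^d\le0$, $\xi_i^d-\xi_{i-1}\le0$ $(2\le i\le n)$. At the point
\[
\varphi(t):=(t^{d^{n-1}},\dots,t^d,t),\qquad t>0,
\]
we have $r=t^{d^n}$, while the distance to the origin is at least $t$. So no exponent larger than $d^{-n}$ is valid in general.
\end{example}

After translating, and enlarging the compact set, we may assume in all proofs of this section that $0\in C$ and that the compact set is a closed ball $K$ centred at $0$. Let $L>0$ be a common Lipschitz constant on $K$ for the members of $\cG$, and put
\[
K_\eps:=\{x\in K\mid r(x)\le\eps\}\qquad(\eps>0).
\]
Each $K_\eps$ is convex and contains $0$. Our first lemma uses only the convexity of the constraints.

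\begin{lemma}[An alternative]\label{l:alt}
There is $c>0$ for which one of the following holds.
\begin{itemize}
\item[\rm(a)] $\dist(x,C)\le c\eps$ for all $\eps>0$ and $x\in K_\eps$.
\item[\rm(b)] Some nonconstant $g\in\cG$ satisfies $|g(x)|\le c\eps$ for all $\eps>0$ and $x\in K_\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Constant members of $\cG$ are nonpositive, so we discard them. Let $\cJ\subseteq\cG$ be a maximal subfamily, possibly empty, whose members are all negative at some common point. Choose $z\in\RR^n$ and $\eta>0$ with $g(z)<-\eta$ for all $g\in\cJ$. Given $x\in K_\eps$, put $y:=(\eta x+\eps z)/(\eta+\eps)$. By convexity,
\begin{equation}\label{eq:conv}
(\eta+\eps)\,g(y)\le\eta\,g(x)+\eps\,g(z)\qquad(g\in\cG).
\end{equation}
Hence $g(y)<0$ for all $g\in\cJ$. If $\cJ=\cG$, then $y\in C$ and $\|x-y\|\le\eps\|x-z\|/\eta$, which gives (a). Otherwise fix $g\in\cG\setminus\cJ$. The maximality of $\cJ$ forces $g(y)\ge0$, so \eqref{eq:conv} gives $-\eps g(z)/\eta\le g(x)\le\eps$. This is (b).
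\end{proof}

The second lemma is where the degree enters.

\begin{lemma}[Stretching]\label{l:stretch}
Let $g$ be a nonconstant convex polynomial on $\RR^n$ of degree at most $d$. There are a hyperplane $H$ through $0$ and $c>0$ such that, for $x\in\RR^n$ and $0<\eps\le1$,
\[
\max_{0\le t\le1}|g(tx)|\le\eps\quad\Longrightarrow\quad\dist(x,H)\le c\,\eps^{1/d}.
\]
\end{lemma}

\begin{proof}
The tangent plane at a point where $\nabla g\ne0$ provides $a\ne0$ and $b\ge0$ with $\langle a,y\rangle\le b+g(y)$ for all $y$. Apply Fact~\ref{f:norm} to the polynomial $t\mapsto g(tx)$ at $t=\pm\eps^{-1/d}$. For both signs we get
\[
t\,\langle a,x\rangle\le b+g(tx)\le b+\kappa|t|^d\eps=b+\kappa .
\]
Thus $|\langle a,x\rangle|\le(b+\kappa)\,\eps^{1/d}$, and we take $H:=a^\perp$.
\end{proof}

\begin{theorem}[Error bound]\label{t:eb}
For every compact $K\subseteq\RR^n$ there is $c>0$ such that
\[
\dist(x,C)\le c\,r(x)^{1/d^n}\qquad(x\in K).
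\]
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $x\in K$ and $\eps:=r(x)$. Since $\dist(\cdot,C)$ is bounded on $K$ and vanishes where $r$ does, we may assume that $0<\eps\le1$. In case (a) of Lemma~\ref{l:alt} we are done, because $\eps\le\eps^{1/d^n}$.

In case (b), the segment $[0,x]$ lies in $K_\eps$, so $|g(tx)|\le c\eps$ for $0\le t\le1$. Lemma~\ref{l:stretch}, applied to $g/c$, gives a hyperplane $H\ni0$ and a constant $c_1$, both independent of $x$, such that $x':=P_Hx\in K\cap H$ satisfies
\[
\|x-x'\|\le c_1\eps^{1/d},\qquad\text{and therefore}\qquad r(x')\le(1+Lc_1)\,\eps^{1/d}.
\]
The members of $\cG$ restrict to convex polynomials of degree at most $d$ on $H\cong\RR^{n-1}$, where their solution set is $C\cap H\ni0$. By the induction hypothesis there is $c_2$, independent of $x$, with
\[
\dist(x,C)\le\|x-x'\|+\dist(x',C\cap H)\le c_1\eps^{1/d}+c_2\big((1+Lc_1)\,\eps^{1/d}\big)^{1/d^{n-1}}.
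\]
Both terms on the right are at most a constant times $\eps^{1/d^n}$.
\end{proof}

\begin{corollary}[H\"olderian regularity]\label{c:reg}
For every compact $K\subseteq\RR^n$ there is $c>0$ such that $\dist(x,C)\le c\,\delta(x)^{1/d^n}$ for all $x\in K$.
\end{corollary}

\begin{proof}
Let $x\in K$. Since $0\in C_i$, we have $\|P_ix\|\le\|x\|$, so $P_ix\in K$. For $g\in\cG_i$ it follows that $g(x)\le g(P_ix)+L\|x-P_ix\|\le L\delta(x)$. Hence
\begin{equation}\label{eq:rdelta}
r(x)\le L\,\delta(x)\qquad(x\in K),
\end{equation}
and Theorem~\ref{t:eb} finishes the proof.
\end{proof}

\section{Convergence rate of cyclic projections}\label{s:main}

The passage from regularity to a rate is standard. We follow \cite{GPR} and \cite[Section~4]{BLY}, where the scalar recurrence is credited to \cite{AR}, and include the details for completeness.

Given $N\ge1$, we say that a sequence $(y_k)$ \emph{converges with index $N$} if it has a limit $y_\infty$ and there are $M>0$ and $\theta\in\left]0,1\right[$ such that, for all $k\ge1$,
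\[
\|y_k-y_\infty\|\le\begin{cases}M\,k^{-1/(2N-2)}&\text{if }N>1,\\ M\,\theta^k&\text{if }N=1.\end{cases}
\]

\begin{lemma}[Recurrence]\label{l:rec}
Let $D$ be a nonempty closed convex set, $N\ge1$ and $\mu>0$. Suppose that
\[
\|y_{k+1}-p\|^2\le\|y_k-p\|^2-\mu\dist(y_k,D)^{2N}\qquad(k\ge0,\ p\in D).
\]
Then $(y_k)$ converges with index $N$ to a point of $D$.
\end{lemma}

\begin{proof}
We may assume $\mu<1$. Put $u_k:=\dist(y_k,D)^2$. The choice $p=P_Dy_k$ gives $u_{k+1}\le u_k-\mu u_k^N$. If $N=1$, then $u_k\le(1-\mu)^ku_0$. If $N>1$ and $u_{k+1}>0$, the convexity of $u\mapsto u^{1-N}$ gives
\[
u_{k+1}^{1-N}-u_k^{1-N}\ge(N-1)\,u_k^{-N}(u_k-u_{k+1})\ge(N-1)\mu .
\]
Summing, we get $u_k\le((N-1)\mu k)^{-1/(N-1)}$ for $k\ge1$; this also holds when $u_k=0$.

For $l\ge k$ the hypothesis implies $\|y_l-P_Dy_k\|\le\sqrt{u_k}$, so $\|y_l-y_k\|\le2\sqrt{u_k}$. Hence $(y_k)$ converges to some $y_\infty\in D$, and $\|y_k-y_\infty\|\le2\sqrt{u_k}$.
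\end{proof}

The next result holds for arbitrary closed convex sets $C_i$ with a common point.

\begin{proposition}\label{p:cyc}
Let $N\ge1$, and suppose that on each compact set $\dist(x,C)\le c\,\delta(x)^{1/N}$ for some $c>0$. Then the sequence \eqref{eq:cyc} converges with index $N$ to a point of $C$.
\end{proposition}

\begin{proof}
By Fact~\ref{f:proj},
\begin{equation}\label{eq:fejer}
\|x_j-p\|^2\le\|x_{j-1}-p\|^2-\|x_j-x_{j-1}\|^2\qquad(j\ge1,\ p\in C).
\end{equation}
In particular, the sequence is bounded. Put $y_k:=x_{km}$ and $s_k:=\sum_{j=km+1}^{km+m}\|x_j-x_{j-1}\|^2$. Since $x_{km+i}\in C_i$ for $1\le i\le m$, the triangle and Cauchy--Schwarz inequalities give $\delta(y_k)^2\le ms_k$. Hence $\dist(y_k,C)^{2N}\le c^{2N}ms_k$. Summing \eqref{eq:fejer} over one cycle, we obtain
\[
\|y_{k+1}-p\|^2\le\|y_k-p\|^2-s_k\le\|y_k-p\|^2-\frac{\dist(y_k,C)^{2N}}{c^{2N}m}.
\]
By Lemma~\ref{l:rec}, $(y_k)$ converges with index $N$ to some $x_\infty\in C$. The same holds for $(x_j)$, because \eqref{eq:fejer} gives $\|x_j-x_\infty\|\le\|y_{\lfloor j/m\rfloor}-x_\infty\|$, and $\lfloor j/m\rfloor\ge j/(2m)$ for $j\ge m$.
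\end{proof}

\begin{theorem}[Cyclic convergence rate]\label{t:main}
For every $x_0\in\RR^n$, the sequence \eqref{eq:cyc} converges to a point $x_\infty\in C$, and there are $M>0$ and $\theta\in\left]0,1\right[$ such that, for all $k\ge1$,
\[
\|x_k-x_\infty\|\le\begin{cases}M\,k^{-1/(2d^n-2)}&\text{if }d>1,\\ M\,\theta^k&\text{if }d=1.\end{cases}
\]
In particular, \eqref{eq:BLY} holds when $d>1$.
\end{theorem}

\begin{proof}
Combine Corollary~\ref{c:reg} with Proposition~\ref{p:cyc} for $N=d^n$. For the last assertion, note that $\beta\ge1$, and that $2d^n\le(2d-1)^n+1$ by the convexity of $t\mapsto t^n$ on $[0,\infty[$. Thus $2d^n-2\le1/\rho$.
\end{proof}

\subsection{Alternating projections between possibly disjoint sets}

The same tools recover \cite[Theorem~4.10]{BLY}. As in that paper, we follow the argument of \cite{BB}, and we use the following result to know that the distance between the sets is attained.

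\begin{fact}[{See \cite[Theorem 3]{BK}}]\label{f:BK}
A convex polynomial that is bounded below on a nonempty basic semi-algebraic convex set attains its infimum on that set.
\end{fact}

\begin{theorem}\label{t:inf}
Let $A,B\subseteq\RR^n$ be nonempty sets, each defined by finitely many convex polynomial inequalities of degree at most $d$. Let $b_0\in\RR^n$, $a_{k+1}:=P_Ab_k$ and $b_{k+1}:=P_Ba_{k+1}$. Then $(a_k)$ and $(b_k)$ converge with index $d^n$ to points $a_\infty\in A$ and $b_\infty\in B$, and $b_\infty-a_\infty$ is the vector of least norm in $B-A$.
\end{theorem}

\begin{proof}
By Fact~\ref{f:BK}, applied to $\|b-a\|^2$ on $A\times B$, the convex set $B-A$ has a vector $v$ of least norm. Thus $D:=A\cap(B-v)$ is nonempty, and every $p\in D$ satisfies $P_Bp=p+v$ and $P_A(p+v)=p$. For $k\ge1$, two applications of Fact~\ref{f:proj} give
\[
\|a_{k+1}-p\|^2\le\|b_k-(p+v)\|^2\le\|a_k-p\|^2-\|a_k-(b_k-v)\|^2 .
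\]
So $(a_k)$ is bounded. Since $a_k\in A$ and $b_k-v\in B-v$, Corollary~\ref{c:reg} for the pair $A$, $B-v$ shows that $\|a_k-(b_k-v)\|^2\ge\mu\dist(a_k,D)^{2d^n}$ for some $\mu>0$. By Lemma~\ref{l:rec}, $(a_k)$ converges with index $d^n$ to some $a_\infty\in D$. Taking $p=a_\infty$ in the display gives $\|b_k-(a_\infty+v)\|\le\|a_k-a_\infty\|$.
\end{proof}

\subsection{A sharper exponent}

Example~\ref{e:chain} concerns $r$, whereas the algorithm only depends on $\delta$. When infeasibility is measured by $\delta$, the first hyperplane costs no root.

\begin{theorem}\label{t:sharp}
Corollary~\ref{c:reg} holds with exponent $1/d^{n-1}$. Consequently, the sequences in Theorems~\ref{t:main} and~\ref{t:inf} converge with index $d^{n-1}$.
\end{theorem}

\begin{proof}
We keep the conventions of Section~\ref{s:holder}. Let $x\in K\setminus C$. By \eqref{eq:rdelta}, the segment $[0,x]$ lies in $K_{L\delta(x)}$. As $\delta$ is bounded on $K$, case (a) of Lemma~\ref{l:alt} gives the desired bound. So suppose that (b) holds for some $g\in\cG_i$. We claim that there are a hyperplane $H\ni0$ and a constant $c_1$, independent of $x$, with $\dist(x,H)\le c_1\delta(x)$.

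\emph{Case 1: $\nabla g(0)\ne0$.} The number $\langle\nabla g(0),x\rangle$ is a coefficient of the polynomial $t\mapsto g(tx)$. By (b) and Fact~\ref{f:norm}, its modulus is at most $\kappa cL\delta(x)$. Take $H:=\nabla g(0)^\perp$.

\emph{Case 2: $\nabla g(0)=0$.} Since $0\in K_\eps$ for every $\eps>0$, (b) gives $g(0)=0$. By convexity $g\ge0$, so $g$ vanishes on $C_i$, and hence on $[0,y]$ for each $y\in C_i$. Letting $\eps\to0$ in Lemma~\ref{l:stretch}, we see that $C_i$ lies in the hyperplane $H$ of that lemma. Thus $\dist(x,H)\le\dist(x,C_i)\le\delta(x)$.

This proves the claim, and it follows that $r(P_Hx)\le L(1+c_1)\delta(x)$. Theorem~\ref{t:eb}, applied in $H$, now gives
\[
\dist(x,C)\le c_1\delta(x)+c_2\big(L(1+c_1)\delta(x)\big)^{1/d^{n-1}},
\]
and the first assertion follows because $\delta$ is bounded on $K$. For the second, use this bound in place of Corollary~\ref{c:reg} in the proofs of Theorems~\ref{t:main} and~\ref{t:inf}.
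\end{proof}

\section{Examples and remarks}\label{s:ex}

The following example shows that the rate in Theorem~\ref{t:sharp} is attained, already with two sets. For $n=2$ it is \cite[Example~5.6]{BLY}. Following the iterates along a boundary curve is also the method of \cite{OSW}.

\begin{example}\label{e:sharp}
Let $n\ge2$, let $d$ be even, and put $N:=d^{n-1}$ and $q:=2N-2$. The sets
\[
A:=\{\xi\in\RR^n\mid\xi_1\le0\},\qquad B:=\{\xi\in\RR^n\mid\xi_i^d-\xi_{i-1}\le0,\ 2\le i\le n\}
\]
meet only at $0$. The alternating projections started at $b_0=(1,\dots,1)$ satisfy
\[
\|b_k\|\ge(1+qNk)^{-1/q}\qquad(k\ge0).
\]
Together with Theorem~\ref{t:sharp}, this shows that $\|b_k\|$ has exact order $k^{-1/(2d^{n-1}-2)}$.
\end{example}

\begin{proof}
Let $\varphi$ be the curve of Example~\ref{e:chain}. Fix $t>0$ and put $a:=P_A\varphi(t)=(0,\varphi_2(t),\dots,\varphi_n(t))$. The function
\[
s\mapsto\langle a-\varphi(s),\varphi'(s)\rangle=\sum_{i=2}^n\big(\varphi_i(t)-\varphi_i(s)\big)\varphi_i'(s)-Ns^{2N-1}
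\]
is positive at $0$ and negative at $t$, so it vanishes at some $s\in\left]0,t\right[$. There every term of the sum is positive, and the last one is $t-s$. Hence $t\le s(1+Ns^q)$, and Bernoulli's inequality gives
\begin{equation}\label{eq:lower}
t^{-q}\ge s^{-q}(1-qNs^q)=s^{-q}-qN .
\end{equation}

We check that $P_Ba=\varphi(s)$. The constraints of $B$ vanish along $\varphi$. Their gradients at $\varphi(s)$ are
\[
\nu_i=d\,\varphi_i(s)^{d-1}e_i-e_{i-1}\qquad(2\le i\le n),
\]
where $e_1,\dots,e_n$ is the standard basis. They are linearly independent and orthogonal to $\varphi'(s)\ne0$, so they form a basis of $\varphi'(s)^\perp$. We may therefore write $a-\varphi(s)=\sum_{i=2}^n\lambda_i\nu_i$. With $\lambda_{n+1}:=0$, the $i$th coordinate of this identity reads
\[
d\,\varphi_i(s)^{d-1}\lambda_i=\varphi_i(t)-\varphi_i(s)+\lambda_{i+1}\qquad(2\le i\le n).
\]
By downward induction, all of $\lambda_n,\dots,\lambda_2$ are positive. So $a-\varphi(s)$ is an outward normal to $B$ at $\varphi(s)$, as required.

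Since $b_0=\varphi(1)$, it follows that $b_k=\varphi(t_k)$ with $t_k>0$, and \eqref{eq:lower} gives $t_k^{-q}\le1+qNk$. Finally, $\|b_k\|\ge t_k$.
\end{proof}

\begin{remark}
A convex polynomial cannot have odd degree greater than one, since its second derivative along a suitable line would change sign. For odd $d\ge3$ we may thus replace $d$ by $d-1$, and the worst-case exponent is determined for all $n$ and $d$. For $n=d=2$ the rate is $k^{-1/2}$. This agrees with the rate computed for tangent discs in \cite[Section~5]{BLY}, where \eqref{eq:BLY} gives $k^{-1/6}$.
\end{remark}

\begin{remark}
The mixed error bound of \cite[Theorem~3.3]{BLY} also follows, with exponent $d^{-n}$. Let $r'$ be the residual of the constraints that vanish identically on $C$, and $r''$ the residual of the others. Each of the latter is negative somewhere on $C$, so by averaging there are $z\in C$ and $\eta>0$ such that all of them are below $-\eta$ at $z$. With the conventions of Section~\ref{s:holder}, let $x'$ be the projection of $x\in K$ onto $\{r'=0\}$, and put $\eps:=r''(x')\le r''(x)+L\|x-x'\|$. By convexity, $(\eta x'+\eps z)/(\eta+\eps)\in C$. Theorem~\ref{t:eb}, applied to the first group of constraints, bounds $\|x-x'\|$, and we obtain
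\[
\dist(x,C)\le c\,\big(r''(x)+r'(x)^{1/d^n}\big)\qquad(x\in K).
\]
\end{remark}

\section{Conclusion and open questions}

The rate of Borwein, Li and Yao follows from two elementary lemmas and an induction on the dimension. The same lemmas give the optimal worst-case exponent, which answers the first question in \cite[Section~6]{BLY}, including its quadratic case. We leave two matters open.
\begin{itemize}
\item Our constants depend on the points and hyperplanes chosen during the induction. How large can they be in terms of the coefficients of the constraints?
\item A particular instance may converge much faster than the worst case. Can its exact rate be read off from the constraints and the starting point, beyond the cases treated in \cite{OSW}?
\end{itemize}

\end{document}
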